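\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\B}{{\mathscr B}}
\newcommand{\OK}{{\mathscr O}}
\newcommand{\Reps}{{\mathscr R}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
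\newcommand{\fr}{{\mathfrak r}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title{The Length of a Symplectic Modular Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gunnells proved that over a euclidean number ring, every modular symbol
for $Sp_{2n}$ is a sum of unimodular symbols.  We determine how many
terms are needed.  Over any number ring with class number one and
infinitely many units, the number of terms is bounded by a constant
depending only on $n$.  Over $\Z$ and the euclidean imaginary quadratic
rings, the worst case among symbols of depth at most $d$ has exact order
$(\log d)^{n}$.  With finitely many orbits of symbols in place of the
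unimodular ones, we prove the same dichotomy for Chevalley groups of
every type over every number field.
\end{abstract}
\maketitle

\section{Introduction}\label{introduction}

\subsection{}
Let $K$ be a number field, $\OK$ its ring of integers, and $G$ a simply
connected Chevalley group whose root system is irreducible of rank
$\ell$.  Our principal example is $G=Sp_{2n}$, for which $\ell=n$.  Put
$\Gamma=G(\OK)$.  The top reduced homology group of the Tits building of
$G(K)$ is the Steinberg module $\St$.  Each $g\in G(K)$ determines an
apartment, whose class $[g]\in\St$ is called a \emph{modular symbol}.
These classes span $\St$.  If $\Gamma'\subset\Gamma$ is torsion-free of
finite index and has cohomological dimension $N$, then there is a
$\Gamma'$-invariant surjection
\begin{equation}\label{phi}
\St\longrightarrow H^{N}(\Gamma';\Z);
\end{equation}
see \cite{borel.serre, ash}.

\subsection{}
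The symbols $[\gamma]$ with $\gamma\in\Gamma$ are called
\emph{unimodular}.  Suppose $\OK$ is euclidean.  Then the unimodular
symbols span $\St$.  This was proved for $SL_{n}$ by Ash and Rudolph
\cite{ash.rudolph}, and for $Sp_{2n}$ by Gunnells
\cite[Theorem 4.11]{gunnells}.  T\'oth \cite{toth} extended it to all
types except $G_{2}$, $F_{4}$ and $E_{8}$, and Gentili \cite{gentili}
has recently treated those three.

These theorems do not say how many unimodular symbols are needed to
express a given symbol.  To ask this question over any number field, fix
a finite set $F\subset G(K)$, and define the \emph{length} $|g|_{F}$ to
be the least number of terms in an expression
\[
[g]=\sum_{j}\pm[h_{j}],\qquad h_{j}\in\Gamma F.
\]
Repeated terms are counted separately.  The choice $F=\{1\}$ counts
unimodular symbols.

\subsection{}
In this paper we find the order of growth of the length.  It is governed
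by the unit group $\OK^{\times}$.  For $G=Sp_{2n}$ we prove the
following.

\begin{itemize}
\item If $\OK$ is a principal ideal domain and $\OK^{\times}$ is
infinite, then every modular symbol is a signed sum of at most $C_{n}$
unimodular symbols.  The constant $C_{n}$ depends neither on the symbol
nor on the field, and $\OK$ is not assumed euclidean (Theorem
\ref{th.symp}).
\item If $\OK$ is $\Z$ or a euclidean imaginary quadratic ring, then
every symbol of depth at most $d$, in the sense of \cite{gunnells}, is a
signed sum of $O((\log d)^{n})$ unimodular symbols.  This is sharp up to
a constant factor (Corollary \ref{cor.symp}).
\end{itemize}
Every euclidean number ring falls under one of these two cases.

\subsection{}
When the class number exceeds one, the unimodular symplectic symbols do
not span \cite{bruck.himes}, so one has to allow a larger set $F$.  With
this change, the dichotomy holds for every $K$ and every $G$.  Let $W$
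be the Weyl group.

\begin{itemize}
\item If $\OK^{\times}$ is infinite, then there is a finite $F$ such that
$|g|_{F}\leq(55\,|W|)^{\ell}$ for all $g\in G(K)$ (Theorem
\ref{th.bounded}).  In particular, only finitely many elements of
$H^{N}(\Gamma';\Z)$ are images of modular symbols.
\item If $\OK^{\times}$ is finite, then for every finite $F$ giving a
spanning set, the maximum of $|g|_{F}$ over the $g$ with denominator at
most $d$ has exact order $(\log d)^{\ell}$ (Theorem \ref{th.log}).
\end{itemize}
All results are unconditional.  We have not optimized the constants, and
we make no claim about the time needed to find the short expressions.

\subsection{}
The proofs run as follows.  We attach to $g$ one ideal $\fd_{i}$ for each
node of the Dynkin diagram.  When $\OK^{\times}$ is infinite, a relation
with six extra terms allows us to move $\fd_{i}$ anywhere in its ray
class modulo the neighboring ideals (Proposition \ref{move}).  For a
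symbol in general position, three such moves bring $\fd_{1}$ into a
fixed finite set, and this lowers the rank of the problem.  When
$\OK^{\times}$ is finite, we show instead that the length of each symbol
is comparable to the size of the part of its flat that stays out of the
cusps (Propositions \ref{upper} and \ref{lower}).

\subsection{Related work}
For $SL_{2}$, boundedness of the length follows from bounded generation
by elementary matrices.  Cooke and Weinberger \cite{cooke.weinberger}
obtained a bound independent of $K$ under the generalized Riemann
hypothesis, and Morgan, Rapinchuk and Sury \cite{mrs} obtained one
unconditionally.  Guitart and Masdeu \cite{guitart.masdeu} gave a
conditional version with level structure.  Our Lemma \ref{chain} is
modeled on \cite{mrs}, from which we take the idea of using high powers
of a prime of degree one.

Church, Farb and Putman \cite{cfp} proved that the unimodular symbols
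for $SL_{n}$ span when $\OK$ is a principal ideal domain with a real
embedding.  Their argument also rests on generators for congruence
subgroups of $SL_{2}$.  For $SL_{n}(\Z)$, upper bounds by a power of
$\log d$ go back to Barvinok \cite{barvinok}; see also
\cite{gunnells.sczech}.  Section \ref{symplectic} makes essential use of
the homology relation in \cite{gunnells}.

\section{Modular symbols and their ideals}\label{symbols}
In this section $K$ is any number field.  We collect the relations we
need, and define the ideals $\fd_{i}$.

\subsection{}
Let $T\subset G$ be the standard split maximal torus, $B$ and $B^{-}$ the
standard opposite Borel subgroups, and $U$ the unipotent radical of $B$.
Write $\alpha_{i}$, $s_{i}$ and $\omega_{i}$ for the simple roots, simple
reflections and fundamental weights.  We represent elements of $W$ in
$G(\Z)$, and write $|w|$ for the length of $w$ and $w_{0}$ for the
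longest element.

The chambers of the building $\B$ are the cosets $gB$, and we write
$gB^{-}$ for the chamber $gw_{0}B$.  We regard
$\St=\tilde H_{\ell-1}(\B;\Z)$ as the group of cycles in the free abelian
group on the chambers, so that
\[
[g]=\sum_{w\in W}(-1)^{|w|}\,gwB .
\]
This depends only on $gT(K)$.  From now on, a \emph{sum} of symbols means
a sum with coefficients $\pm1$.

A subset of $G(K)$ is \emph{$\Gamma$-finite} if it lies in $\Gamma F$ for
some finite $F$.  Since $G(K)$ commensurates $\Gamma$, a product of
$\Gamma$-finite sets is $\Gamma$-finite.

\begin{lemma}\label{relations}
The following hold over any field.
\begin{enumerate}
\item The support of a nonzero element of $\St$ contains a chamber
opposite to any given chamber.
\item Let $C$ be a chamber opposite to every $gwB$.  Choose $g_{w}$ with
$g_{w}B=gwB$ and $g_{w}B^{-}=C$.  Then $[g]=\sum_{w}(-1)^{|w|}[g_{w}]$.
\item Let $M'$ be the derived group of a standard Levi subgroup.  Any
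linear relation among modular symbols for $M'$ also holds among the
corresponding modular symbols for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is part of the Solomon--Tits theorem: removing the open
chambers opposite a given one leaves a contractible complex
\cite[Theorem 4.73 and its proof]{abramenko.brown}.  The two sides of (2)
have the same coefficients on the chambers opposite $C$, so (2) follows
from (1).  For (3) (cf.\ \cite{reeder}), send the chamber $h(B\cap M')$
to $\sum(-1)^{|w|}hwB$, where $w$ runs over the shortest representatives
of the cosets in $W_{M'}\backslash W$.  This is well defined because
$B\cap M'$ fixes each such $wB$, and it takes the symbol of $h$ for $M'$
to $[h]$.
\end{proof}

\subsection{}\label{weights}
Let $L_{i}$ be the Weyl module over $\OK$ of highest weight $\omega_{i}$,
with highest weight generator $v_{i}$.  Let $f_{i}$ be the lowest weight
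vector in the dual lattice $L_{i}^{*}$ with $\pair{f_{i}}{v_{i}}=1$.
Recall that, in any characteristic, the chambers $xB$ and $yB^{-}$ are
opposite if and only if $\pair{yf_{i}}{xv_{i}}\neq0$ for all $i$.  For
fixed $x$, the equations $\pair{yf_{i}}{xv_{i}}=0$ define $\ell$ distinct
irreducible divisors in $G/B^{-}$.  The nonvanishing of a single pairing
says that the corresponding maximal parabolic subgroups are opposite.

\begin{definition}\label{ideals}
For $g\in G(K)$, define nonzero ideals of $\OK$ by
\[
\fd_{i}(g)=\pair{L_{i}^{*}\cap Kgf_{i}}{\,L_{i}\cap Kgv_{i}},\qquad
\fn_{i}(g)=\prod_{j\neq i}
\fd_{j}(g)^{-\pair{\alpha_{i}}{\alpha_{j}^{\vee}}}.
\]
\end{definition}

The exponent of $\fd_{j}$ in $\fn_{i}$ is $1$, $2$ or $3$ if the nodes
$i$ and $j$ are adjacent, and is $0$ otherwise.

\begin{lemma}\label{iwasawa}
Let $L$ be a representation of $G$ on a free $\OK$-module of finite rank.
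Let $v\in L$ be a $B$-eigenvector of weight $\sum n_{i}\omega_{i}$, and
let $f\in L^{*}$ be a $B^{-}$-eigenvector with $\pair{f}{v}=1$.  Then
\[
\pair{L^{*}\cap Kgf}{\,L\cap Kgv}=\prod_{i}\fd_{i}(g)^{n_{i}}.
\]
\end{lemma}

\begin{proof}
At a prime $\fp$, take Iwasawa decompositions $g=ktu=k't'u'$ with respect
to $B$ and $B^{-}$, where $k,k'\in G(\OK_{\fp})$ and
$t,t'\in T(K_{\fp})$.  Let $\omega$ be the weight of $v$.  The vectors
$kv=\omega(t)^{-1}gv$ and $k'f=\omega(t')gf$ are primitive, so the left
side is generated at $\fp$ by $\omega(t'/t)$.  In the same way
$\fd_{i}(g)$ is generated by $\omega_{i}(t'/t)$.
\end{proof}

\begin{lemma}\label{closed}
\leavevmode
\begin{enumerate}
\item Every regular function of $g\in G$ over $K$ is a polynomial in the
coordinates of the vectors $gv_{i}$ and $gf_{i}$, $1\leq i\leq\ell$.
\item Let $M$ be the standard Levi subgroup obtained by deleting the node
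$i$, and let $\fr$ be a nonzero ideal.  Then the $g$ with
$\fd_{i}(g)=\fr$ lie in finitely many double cosets $\Gamma gM(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\omega_{i}$ form a basis of the characters of $T$.  So by
\S\ref{weights}, the orbit of $(v_{i},f_{i})_{i}$ consists of the tuples
$(x_{i},y_{i})_{i}$ such that $\pair{y_{i}}{x_{i}}=1$, the $x_{i}$ are
eigenvectors of a common Borel subgroup, and the same is true of the
$y_{i}$.  This set is closed because $G/B$ is complete.  The stabilizer
is trivial, so the orbit map is a closed immersion.  This proves (1).

Likewise $\xi=v_{i}\otimes f_{i}$ has stabilizer $M$, and its orbit is
closed: it consists of the tensors of trace one in the cone over a
product of two flag varieties.  If $\fd_{i}(g)=\fr$, then $g\xi$ lies in
the lattice $\fr^{-1}(L_{i}\otimes L_{i}^{*})$.  The points of a
$\Gamma$-stable lattice on a closed orbit form finitely many
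$\Gamma$-orbits \cite[Theorem 6.9]{borel.hc}, and (2) follows.
\end{proof}

\subsection{}\label{rankone}
Fix $g$ and a node $i$, and let $G_{i}\cong SL_{2}$ be the subgroup
belonging to $\alpha_{i}$.  The planes
\[
E=g(Kv_{i}+Ks_{i}v_{i})\quad\hbox{and}\quad E^{*}=g(Kf_{i}+Ks_{i}f_{i})
\]
are dual to each other.  Given distinct lines $a,b\subset E$, choose
$h\in G_{i}(K)$ with $a=Kghv_{i}$ and $b=Kghs_{i}v_{i}$, and put
$\{a,b\}=[gh]$.  For $SL_{2}$ the symbol of a pair of lines is their
formal difference.  Hence Lemma \ref{relations} (3) gives
\begin{equation}\label{cocycle}
\{a,b\}=-\{b,a\},\qquad \{a,b\}+\{b,c\}=\{a,c\},
\end{equation}
where we set $\{a,a\}=0$.

Let $\Lambda=L_{i}\cap E$, and let $\Lambda'\subset E$ be the lattice
dual to $L_{i}^{*}\cap E^{*}$.  Then $\Lambda\subset\Lambda'$.  We have
$\fd_{j}(gh)=\fd_{j}(g)$ for $j\neq i$, since $G_{i}$ fixes $v_{j}$ and
$f_{j}$.  The remaining ideal $\fd_{i}(gh)$ equals
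\[
\fd(a,b):=f(\Lambda\cap a)\,f(\Lambda')^{-1},
\]
where $f$ is any linear form on $E$ with kernel $b$.  Finally, apply
Lemma \ref{iwasawa} to $v_{i}\wedge s_{i}v_{i}$, which has weight
$2\omega_{i}-\alpha_{i}$, and to $f_{i}\wedge s_{i}f_{i}$.  This computes
the index ideal:
\begin{equation}\label{index}
[\Lambda':\Lambda]=\fn_{i}(g).
\end{equation}
Formula \eqref{index} is a version for ideals of the determinantal
identity in \cite[Theorem 1.17]{fomin.zelevinsky}.

\section{Short relations}\label{short}
In this section and the next two, $\OK^{\times}$ is infinite.  Let $\mu$
be the number of roots of unity in $K$.  For nonzero ideals $\fa,\fa'$
prime to $\fm$, we write $\fa\sim\fa'\pmod{\fm}$ if $\fa'=x\fa$ with
$x\equiv1\pmod{\fm}$ in the multiplicative sense.  No sign conditions are
imposed.

\subsection{}
The arithmetic input is the following lemma.  It produces a division
chain $(a,\fb)\to(a',\fb)\to(a',\fg)\to(1,\fg)$.

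\begin{lemma}\label{chain}
Let $\fb,\fm,\fj$ be nonzero ideals prime to $\mu$, with $\fb$ prime to
$\fj$, and let $a\in(\OK/\fm)^{\times}$.  Then there are a nonzero
$a'\in\OK$ and a prime ideal $\fg$, both prime to $\mu\fb\fm\fj$, such
that
\[
a'\equiv a\pmod{\fm},\qquad \fg\sim\fb\pmod{a'^{3}\fj},\qquad
a'\equiv1\pmod{\fg^{3}}.
\]
\end{lemma}

\begin{proof}
For a rational prime $p\mid\mu$, let $\Omega_{p}$ be the abelian
extension of $K$ generated by all roots of unity and by all abelian
extensions unramified above $p$ and at infinity.  We first find local
conditions on an element of $K^{\times}$ that prevent it from being a
$p$-th power in $\Omega_{p}$.

If $K$ is real quadratic, then $p=2$, and the complex conjugations at the
two real places agree on $\Omega_{2}$.  It therefore suffices to require
opposite signs at these places.

Otherwise $[K:\Q]\geq3$.  Suppose there are $r$ primes above $p$, and let
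$J\subset\Gal(\Omega_{p}/K)$ be the subgroup generated by their inertia
groups.  It acts faithfully on the $p$-power roots of unity.  Hence $J$
is a closed subgroup of $\Z_{p}^{\times}$, and $\Hom(J,\Z/p)$ has order
at most $p^{2}$.  Let $\Xi$ be the group of $x\in K^{\times}$ that are
prime to $p$ and are $p$-th powers in $\Omega_{p}$.  Kummer theory gives
a homomorphism $\Xi\to\Hom(J,\Z/p)$, and for $x$ in its kernel,
$K(x^{1/p})$ is unramified above $p$.  A local field has only one
unramified extension of degree $p$.  Thus, with
$\mathscr U=(\OK\otimes\Z_{p})^{\times}$, the image of $\Xi$ in
$\mathscr U/\mathscr U^{p}$ has order at most $p^{r+2}$.  But
$\mathscr U/\mathscr U^{p}$ has order $p^{r+[K:\Q]}$.  Any class outside
the image gives a congruence condition of the required kind.

Every ray class contains infinitely many primes of degree one.  So we can
choose $\pi\equiv a\pmod{\fm}$ that satisfies these conditions for all
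$p\mid\mu$, and generates a prime $\fp\nmid\mu\fb\fm\fj$ with
$K_{\fp}=\Q_{q}$ for some rational prime $q$.  The units congruent to $1$
modulo $\fj$ form an infinite group.  Its closure in $\Z_{q}^{\times}$ is
therefore open, and contains $1+\fp^{e}\OK_{\fp}$ for some $e\geq1$.
Consequently
\begin{equation}\label{stable}
\fg\sim\fb\pmod{\fp^{e}\fj}\quad\Longrightarrow\quad
\fg\sim\fb\pmod{\fp^{s}\fj}\ \hbox{ for all $s$}.
\end{equation}

Let $H$ be the ray class field modulo $\fp^{e}\fj$, and let $H'$ be
obtained from $H$ by adjoining all roots of unity.  Then $\pi$ is not a
$p$-th power in $H'$ for any prime $p$.  For $p\mid\mu$ this holds
because $H'\subset\Omega_{p}$.  For $p\nmid\mu$, the extension
$K(\pi^{1/p})/K$ has degree $p$ and is not Galois, while $H'/K$ is
abelian.  By Kummer theory, $X^{m}-\pi$ is irreducible over $H'$ for
every $m$.

Let $D$ be the order of $\pi$ modulo $\fm$, and let $\chi_{p}$ be the
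$p$-adic cyclotomic character.  The image of $\Gal(H'/H)$ in
$\prod_{p\mid D}\Z_{p}^{\times}$ is open.  Hence the Artin symbol of
$\fb$ in $\Gal(H/K)$ has an extension $\tau$ to $H'$ with
$\chi_{p}(\tau)\neq1$ for all $p\mid D$.  Put
\[
m=\prod_{p\mid D}p^{\operatorname{ord}_{p}(\chi_{p}(\tau)-1)}.
\]
By irreducibility we may extend $\tau$ further so that it fixes a root
$\pi^{1/m}$.  The Chebotarev theorem for $H(\zeta_{mD},\pi^{1/m})/K$
gives an unramified prime $\fg\nmid\mu D\fp\fb\fm\fj$ having $\tau$ as a
Frobenius element.

Then $\fg\sim\fb\pmod{\fp^{e}\fj}$, the number $(\Nm\fg-1)/m$ is an
integer prime to $D$, and $\pi$ is an $m$-th power modulo $\fg$.  The
order $D'$ of $\pi$ modulo $\fg^{3}$ divides
$(\Nm\fg)^{2}(\Nm\fg-1)/m$, and so is prime to $D$.  Choose $s\geq1$ with
$s\equiv1\pmod{D}$ and $s\equiv0\pmod{D'}$.  By \eqref{stable}, the
element $a'=\pi^{s}$ has the required properties.
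\end{proof}

\subsection{}
Next we turn this lemma into a relation among modular symbols.

\begin{proposition}\label{move}
Suppose that $\fn_{i}(g)$ is prime to $\mu\fd_{i}(g)$, and let $\fd'$ be
an integral ideal with $\fd'\sim\fd_{i}(g)\pmod{\fn_{i}(g)}$.  Then
\[
[g]=[g']+\sum_{k=1}^{6}\pm[g_{k}],
\]
where $\fd_{i}(g')=\fd'$, where $\fd_{j}(g')=\fd_{j}(g)$ for $j\neq i$,
and where $\fd_{i}(g_{k})=\OK$ for all $k$.
\end{proposition}

\begin{proof}
In the notation of \S\ref{rankone}, write $[g]=\{a,b\}$,
$\fd=\fd(a,b)$ and $\fn=\fn_{i}(g)$.  The index of $\Lambda\cap a$ in
$\Lambda'\cap a$ divides $\fd$, and by \eqref{index} it divides $\fn$.
Hence it is trivial.  Multiplying both lattices by one fractional ideal
does not change the function $\fd(\cdot,\cdot)$.  So we may choose a
basis of $E$ such that
\[
a=Ke_{1},\qquad \Lambda'=\OK e_{1}\oplus\fc e_{2},\qquad
\Lambda=\OK e_{1}\oplus\fn\fc e_{2}
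\]
for a fractional ideal $\fc$.  Note that $\fd(Ke_{1},Ke_{2})=\OK$.

Write $\fd'=x\fd$ with $x\equiv1\pmod{\fn}$, and let $f$ have kernel $b$.
Since $(x-1)\fd\subset\fn$, there is $y\in e_{1}+\fn\Lambda'$ with
$f(y)=xf(e_{1})$.  If $y\in\fp\Lambda'$, then $\fp\mid\fd'$, and so
$\fp\nmid\fn$.  By the Chinese remainder theorem, we may add an element
of $\fn(\Lambda'\cap b)$ to $y$ so that this happens for no $\fp$.  Then
$\Lambda\cap Ky=\OK y$, and $\fd(Ky,b)=\fd'$.

Write $y=\alpha e_{1}+\beta e_{2}$ and $\fb=\beta(\fn\fc)^{-1}$.  Thus
$\alpha\equiv1\pmod{\fn}$ and $\alpha\OK+\fn\fb=\OK$.  Both lattices are
preserved by the \emph{lower} transvections $\beta\mapsto\beta+t\alpha$
with $t\in\fn\fc$, and by the \emph{upper} transvections
$\alpha\mapsto\alpha+t\beta$ with $t\in\fc^{-1}$.  We carry $y$ to
$e_{1}$ in five steps.

First, a lower transvection makes $\fb$ prime to $\mu$, and in particular
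nonzero.  Apply Lemma \ref{chain} to the class of $\alpha$, with
$\fm=\fn\fb$ and $\fj=\OK$.  Second, an upper transvection replaces
$\alpha$ by $a'$.  Third, write $\fg=z\fb$ with $z\equiv1\pmod{a'}$.
Since $(z-1)\beta\in a'\fn\fc$, a lower transvection replaces $\beta$ by
$z\beta$, and so replaces $\fb$ by $\fg$.  Fourth, since
$a'\equiv1\pmod{\fn\fg}$, an upper transvection replaces $a'$ by $1$.
Fifth, a lower transvection clears the second coordinate.

Hence $y=h_{1}h_{2}h_{3}h_{4}h_{5}e_{1}$, where each $h_{k}$ preserves
both lattices, $h_{1},h_{3},h_{5}$ fix $e_{2}$, and $h_{2},h_{4}$ fix
$e_{1}$.  For $0\leq k\leq5$, put $a_{k}=Kh_{1}\cdots h_{k}e_{1}$ and
$b_{k}=Kh_{1}\cdots h_{k}e_{2}$.  Then $\fd(a_{k},b_{k})=\OK$.  Moreover
$b_{k}=b_{k-1}$ for $k=1,3,5$, and $a_{k}=a_{k-1}$ for $k=2,4$.  By
\eqref{cocycle},
\[
\{a,b\}=\{Ky,b\}+\sum_{k=0}^{5}(-1)^{k}\{a_{k},b_{k}\}.\qedhere
\]
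\end{proof}

\begin{example}
Let $G=Sp_{4}$.  Then $\fd_{1}$ is the pairing between the lattices in
two opposite lines, and $\fd_{2}$ is the determinant of the pairing
between the lattices in two opposite Lagrangian planes.  Here
$\fn_{1}=\fd_{2}$ and $\fn_{2}=\fd_{1}^{2}$.  As long as the two ideals
are prime to each other and to $\mu$, we may therefore change $\fd_{1}$
modulo $\fd_{2}$, or $\fd_{2}$ modulo $\fd_{1}^{2}$.  These are the steps
of a division chain for the pair $(\fd_{1},\fd_{2})$, so Lemma
\ref{chain} can be used a second time.
\end{example}

\subsection{}
For general $G$, number the Dynkin diagram so that, if $\ell\geq2$, node
$1$ is adjacent only to node $2$.  Fix a set $\Reps$ of integral ideals
prime to $\mu$, one from each ideal class, with $\OK\in\Reps$.

\begin{definition}
An element $g\in G(K)$ is \emph{regular} if each $\fd_{i}(g)$ is prime to
$\mu$ and to every member of $\Reps$, and if $\fd_{i}(g)$ is prime to
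$\fd_{j}(g)$ whenever $i$ and $j$ are adjacent.
\end{definition}

\begin{proposition}\label{reduce}
If $g$ is regular, then $[g]$ is a sum of at most $55$ symbols $[h]$ with
$\fd_{1}(h)\in\Reps$.
\end{proposition}

\begin{proof}
By Proposition \ref{move}, any symbol with $\fn_{1}=\OK$, regular or not,
is a sum of seven symbols of the required kind.  This settles the case
$\ell=1$.  For $\ell\geq2$ it applies to every symbol with
$\fd_{2}=\OK$.

Let $\ell\geq2$.  Write $\fd_{1}=a\fr$ with $\fr\in\Reps$, so that
$a\in K^{\times}$ is prime to $\fd_{2}$.  Let $\fk$ be the factor of
$\fn_{2}$ contributed by the nodes other than $1$.  Apply Lemma
\ref{chain} with $\fb=\fd_{2}$, $\fm=\fd_{2}^{3}$ and $\fj=\fr^{3}\fk$.
We then use Proposition \ref{move} at the nodes $1,2,1$ to change the
first two ideals as follows:
\[
(a\fr,\fd_{2})\longrightarrow(a'\fr,\fd_{2})\longrightarrow
(a'\fr,\fg)\longrightarrow(\fr,\fg).
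\]
The three moduli $\fn_{i}$ divide $\fd_{2}^{3}$, $a'^{3}\fj$ and
$\fg^{3}$ respectively.  Each is prime to $\mu$ and to the ideal being
changed, so all three moves are allowed.  We obtain one symbol with
$\fd_{1}=\fr$, twelve with $\fd_{1}=\OK$, and six with $\fd_{2}=\OK$.
The total is $1+12+6\cdot7=55$.
\end{proof}

\section{Boundedness}\label{boundedness}
In this section we put an arbitrary symbol in general position, and
deduce that the length is bounded.

\subsection{}
Let $P\in K[X_{1},\dots,X_{r}]$ be nonzero, and let $\fc(P)$ be the
fractional ideal generated by its coefficients.  For $u\in\OK^{r}$, let
$P\{u\}$ be the integral ideal $P(u)\fc(P)^{-1}$.  By Gauss's lemma this
is multiplicative in $P$.  We need an elementary form of Ekedahl's sieve
\cite{ekedahl}.

\begin{lemma}\label{sieve}
Let $P=P_{1}\cdots P_{m}$ be nonzero, and let $S$ be a finite set of
primes containing all those of norm at most $\deg P$.  Prescribe a
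residue class of $u$ modulo a power of each prime in $S$.  Then there is
$u\in\OK^{r}$ in these classes such that $P(u)\neq0$, and such that
whenever $P_{a}$ and $P_{b}$ are coprime polynomials, no prime outside
$S$ divides both $P_{a}\{u\}$ and $P_{b}\{u\}$.
\end{lemma}

\begin{proof}
If $\fp\notin S$, then $\Nm\fp>\deg P$, so $P\{u\}$ is prime to $\fp$ on
some residue class modulo $\fp$.  By prescribing such classes we are free
to enlarge $S$.  Choose $y\in\OK^{r}$ at which the top-degree part of $P$
does not vanish.  We may assume that outside $S$ each $P_{a}$ has
integral coefficients, and that the leading coefficient of $P_{a}(X+ty)$
as a polynomial in $t$ is a unit.

For coprime $P_{a}$ and $P_{b}$, the resultant with respect to $t$ of
$P_{a}(X+ty)$ and $P_{b}(X+ty)$ is a nonzero polynomial in $X$.  Choose
$u_{0}$ in the prescribed classes at which none of these resultants
vanishes.  Let $S'$ be the finite set of primes outside $S$ that divide
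one of their values.  Now take $u=u_{0}+ty$, where $t$ is highly
divisible by the primes in $S$, and is chosen so that $P(u)$ is nonzero
and prime to $S'$.
\end{proof}

\begin{proposition}\label{position}
There is a finite set $F_{0}\subset G(K)$ such that every modular symbol
is a sum of $|W|$ symbols $[\gamma h]$ with $\gamma\in F_{0}$ and $h$
regular.
\end{proposition}

\begin{proof}
Identify $U$ with affine $r$-space over $\Z$.  Given $g$, consider the
polynomials
\[
P_{i,w}(u)=\pair{uf_{i}}{gwv_{i}},\qquad 1\leq i\leq\ell,\quad w\in W.
\]
Their product $P$ has degree at most a constant $\Delta$ depending only
on $G$.  By \S\ref{weights}, $P_{i,w}$ and $P_{j,w}$ are coprime for
$i\neq j$.  At a prime $\fp$, the line through $gwv_{i}$ contains a
primitive vector $kv_{i}$ with $k\in G(\OK_{\fp})$.  The polynomial
$\pair{uf_{i}}{kv_{i}}$ is nonzero modulo $\fp$, because $U$ is dense in
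$G/B^{-}$.  It follows that
\begin{equation}\label{content}
P_{i,w}\{u\}=\pair{uf_{i}}{\,L_{i}\cap Kgwv_{i}}.
\end{equation}

Let $S$ consist of the primes that have norm at most $\Delta$, or divide
$\mu$, or divide a member of $\Reps$.  By Lagrange interpolation, the
coefficients of $(\Delta!)^{r}P$ are integer combinations of the values
of $P$ on $\{0,\dots,\Delta\}^{r}$.  So there is a constant $e$,
independent of $g$, such that for each $\fp\in S$ we have
$\operatorname{ord}_{\fp}P\{u\}\leq e$ on some residue class modulo
$\fp^{e+1}$.  Prescribe these classes, and choose $u\in U(\OK)$ by Lemma
\ref{sieve}.

Lemma \ref{relations} (2) with $C=uB^{-}$ gives $[g]=\sum\pm[g_{w}]$, and
$\fd_{i}(g_{w})=P_{i,w}\{u\}$ by \eqref{content}.  For each $w$, these
ideals are pairwise coprime outside $S$, and have valuation at most $e$
at the primes in $S$.

It remains to remove the primes in $S$.  For $\fp\in S$, choose
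$t_{\fp}\in T(K_{\fp})$ so that every $g_{w}t_{\fp}v_{i}$ is primitive at
$\fp$.  Then $g_{w}t_{\fp}f_{i}$ has denominator dividing $\fp^{e}$.  By
Lemma \ref{closed} (1), $g_{w}t_{\fp}$ lies in a compact set independent
of $g$.  Hence only finitely many systems of cosets
$(g_{w}t_{\fp}G(\OK_{\fp}))_{\fp\in S}$ can occur.  By strong
approximation, each system contains some $\gamma\in G(K)$ that is
integral outside $S$.  Choose one $\gamma$ for each system, and let
$F_{0}$ be the set of these.  For the appropriate $\gamma$, the ideal
$\fd_{i}(\gamma^{-1}g_{w})$ is the part of $\fd_{i}(g_{w})$ prime to $S$.
Thus $h=\gamma^{-1}g_{w}$ is regular.
\end{proof}

\begin{theorem}\label{th.bounded}
Let $K$ be any number field with $\OK^{\times}$ infinite.  Then there is
a finite set $F\subset G(K)$ such that $|g|_{F}\leq(55\,|W|)^{\ell}$ for
every $g\in G(K)$.
\end{theorem}

\begin{proof}
Let $M$ be the Levi subgroup obtained by deleting node $1$, and let $M'$
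be its derived group.  Then $M(K)=M'(K)T(K)$.  By Propositions
\ref{position} and \ref{reduce} and Lemma \ref{closed} (2), every symbol
is a sum of at most $55\,|W|$ symbols $[xh]$, where $h\in M'(K)$ and $x$
lies in a fixed $\Gamma$-finite set.  If $\ell=1$, we are done.

Otherwise $M'$ is simply connected, with irreducible root system of rank
$\ell-1$.  By induction and Lemma \ref{relations} (3), each $[h]$ is a
sum of at most $(55\,|W|)^{\ell-1}$ symbols $[h']$, with $h'$ in a fixed
$M'(\OK)$-finite set.  The products $xh'$ lie in a fixed $\Gamma$-finite
set.
\end{proof}

\begin{corollary}
Suppose $\OK^{\times}$ is infinite.  Then the image of the set of all
modular symbols under \eqref{phi} is finite.  If $\OK$ is also euclidean,
then every modular symbol is a sum of at most $C(G,K)$ unimodular
symbols.
\end{corollary}

\begin{proof}
The set $\Gamma'\backslash\Gamma F$ is finite, which gives the first
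statement.  For the second, express each $[h]$ with $h\in F$ as a sum of
unimodular symbols, using \cite{toth, gentili}.
\end{proof}

\section{Unimodular symplectic symbols}\label{symplectic}
Now let $G=Sp_{2n}$, and let $\OK$ be a principal ideal domain with
infinitely many units.  Thus $\Reps=\{\OK\}$.  We show that general
position can be reached without the translations by $F_{0}$, and with a
number of terms independent of $K$.

\subsection{}
Let $L=\OK^{2n}$ with its standard symplectic form.  A \emph{frame} is a
tuple $(y_{1},x_{1};\dots;y_{n},x_{n})$ of vectors in $K^{2n}$ such that
$\pair{y_{i}}{x_{i}}\neq0$ and distinct pairs are orthogonal.  After
rescaling, a frame is a symplectic basis, so it defines a modular symbol
$[y_{1},x_{1};\dots;y_{n},x_{n}]$.  Put
\[
Y_{k}=L\cap(Ky_{1}+\dots+Ky_{k}),\qquad
X_{k}=L\cap(Kx_{1}+\dots+Kx_{k}).
\]
By Lemma \ref{iwasawa} applied to $\bigwedge^{k}L$, the ideal $\fd_{k}$
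is generated by the determinant of the pairing between $Y_{k}$ and
$X_{k}$.

Gunnells's relation \cite[Theorem 3.16]{gunnells} is the following.  Let
$\sigma$ be a frame and $x$ a nonzero vector.  Then
\begin{equation}\label{gunnells}
[\sigma]=\sum_{z}\pm[z,x;\sigma_{z}],
\end{equation}
where $z$ runs over the vectors of $\sigma$ with $\pair{z}{x}\neq0$.  To
obtain $\sigma_{z}$, one deletes the pair containing $z$, and replaces
each remaining vector $z_{1}$ by
$z_{1}-\pair{z_{1}}{x}\pair{z}{x}^{-1}z$.  By Lemma \ref{relations} (3),
this or any other relation may be applied to the last few pairs of a
frame while the earlier pairs are kept fixed.

We treat a finite set of primes first.  The point of the next lemma is
that its bound is independent of the number of primes and of the sizes of
their residue fields.

\begin{lemma}\label{semilocal}
Let $R$ be the localization of $\OK$ at a finite nonempty set of primes.
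Put $b_{1}=2$ and $b_{n}=(8n-7)b_{n-1}^{2}$.  Then every modular symbol
is a sum of at most $b_{n}$ symbols $[g]$ with $g\in Sp_{2n}(R)$.
\end{lemma}

\begin{proof}
The ring $R$ is a semilocal principal ideal domain.  So if $aR+bR=R$,
then $a+tb$ is a unit for some $t\in R$.  For $n=1$ and primitive
$y,x\in R^{2}$, choose $z\in R^{2}$ with $\pair{y}{z}$ and $\pair{z}{x}$
units.  Then $[y,x]=[y,z]+[z,x]$.

Let $n\geq2$.  Call a symbol $[y,x;\sigma]$ \emph{split} if
$y,x\in R^{2n}$ and $\pair{y}{x}\in R^{\times}$.  By induction, a split
symbol is a sum of at most $b_{n-1}$ symbols of the required kind.

Consider any symbol $[y,x;\sigma]$, with $y$ and $x$ primitive.  The span
of $\sigma$ is isomorphic to $y^{\perp}/Ky$, which contains the
unimodular lattice $(R^{2n}\cap y^{\perp})/Ry$.  Apply the induction
hypothesis to this lattice.  At the cost of a factor $b_{n-1}$, we may
assume that $\sigma$ consists of primitive vectors
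$z_{j}=\alpha_{j}u_{j}+\beta_{j}y$, where $y,u_{1},\dots,u_{2n-2}$ is a
basis of $R^{2n}\cap y^{\perp}$.  It suffices to write such a symbol as a
sum of at most $8n-7$ split symbols.

There is $x'\in R^{2n}$ with $\pair{y}{x'}=1$ and with any prescribed
values $\pair{u_{j}}{x'}\in R$.  Choose these values so that every
$\pair{z_{j}}{x'}$ is a unit.  Applying \eqref{gunnells} with $x'$ gives
$2n-1$ split terms and, if $\delta=\pair{x}{x'}\neq0$, one more term
$[x,x';\sigma']$.  We may assume that $\delta$ is neither zero nor a
unit.

Since $\pair{z_{1}}{x}=0$ and $\pair{z_{1}}{x'}$ is a unit, $x$ and $x'$
are independent modulo every maximal ideal.  Choose $u'\in R^{2n}$ with
$\pair{x}{u'}=1$ and $\pair{x'}{u'}=0$.  Then $x''=x'-\delta u'$ is
nonzero, and is orthogonal to $x$ and $x'$.  Applying \eqref{gunnells} to
$\sigma'$ and $x''$ gives at most $2n-2$ terms $[x,x';z',x'';\tau]$.

Fix one of these terms.  Put $E=Kx+Kz'$ and $E'=Kx'+Kx''$, so that
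$u'\in E'$.  The plane $E$ contains some $z_{j}$, and hence contains a
vector $u\in R^{2n}$ with $\pair{u}{x'}=1$.  Replacing $u$ by
$u+t(x-\delta u)$ preserves this equation, and changes $c=\pair{u}{u'}$
to $c+t(1-\delta c)$.  So we may assume $\pair{u}{u'}$ is a unit.  For
$a\in E$ and $b\in E'$ with $\pair{a}{b}\neq0$, let $(a,b)$ denote the
symbol with first pair $a,b$, second pair spanning the lines
$E\cap b^{\perp}$ and $E'\cap a^{\perp}$, and remaining pairs $\tau$.
This is the symbol $\{Ka,E\cap b^{\perp}\}$ of \S\ref{rankone} for node
$1$.  By \eqref{cocycle}, our term equals
\[
(x,x')=(x,u')-(u,u')+(u,x'),
\]
and the three symbols on the right are split.  Altogether we have at most
$(2n-1)+3(2n-2)=8n-7$ split symbols.
\end{proof}

\begin{proposition}\label{position.symp}
Every modular symbol is a sum of at most $2^{n}n!\,b_{n}$ symbols $[g]$
with $g$ regular.
\end{proposition}

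\begin{proof}
Let $S$ consist of the primes that divide $\mu$ or have norm at most
$2n$, and let $R$ be the localization of $\OK$ at $S$.  Put
$\fd_{0}=\OK$.  Call a frame \emph{$k$-good} if the following hold:
\begin{enumerate}
\item It can be rescaled to a symplectic basis of $R^{2n}$.
\item The ideals $\fd_{i}$ and $\fd_{i+1}$ are coprime for $i<k$.
\item For each vector $z$ in the last $n-k$ pairs, the pairing between
$Y(z):=L\cap(KY_{k}+Kz)$ and $X_{k}$ has rank $k$ modulo every prime.
\end{enumerate}
Condition (1) makes every $\fd_{i}$ prime to $S$, so $n$-good frames are
regular.  By Lemma \ref{semilocal}, every symbol is a sum of at most
$b_{n}$ symbols of $0$-good frames.  It suffices to show that, for $k<n$,
the symbol of a $k$-good frame is a sum of $2(n-k)$ symbols of
$(k+1)$-good frames.

Let $\Lambda=L\cap X_{k}^{\perp}$, and fix bases of $X_{k}$ and of each
$Y(z)$.  For $x\in\Lambda$, let $P_{z}(x)$ be the determinant of the
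pairing between the basis of $Y(z)$ and the basis of $X_{k}$ followed by
$x$.  Expansion along the last column gives $P_{z}(x)=\pair{\hat z}{x}$,
where $\hat z\in Y(z)\cap X_{k}^{\perp}\subset Kz$.

Reduce modulo any prime.  By (3), $\hat z$ remains nonzero.  It does not
lie in the reduction of $X_{k}$, because it is orthogonal to $Y(z)$,
while by (3) no nonzero vector in that reduction is.  Hence the linear
form $P_{z}$ on $\Lambda$ is nonzero modulo every prime.  By (1), the
forms $P_{z}$ are linearly independent modulo each prime in $S$, so they
can all be made nonzero there at once.  The same can be done at the
primes dividing $\fd_{k}$, since these have norm greater than $2n$.
Lemma \ref{sieve} now gives $x\in\Lambda$ such that the numbers
$P_{z}(x)$ are nonzero, pairwise coprime, and prime to $S$ and to
$\fd_{k}$.  In particular $X_{k}\oplus\OK x$ is a direct summand of $L$.

Let $x'$ be the projection of $x$ along $KX_{k}$ to the span of the last
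$n-k$ pairs.  Apply \eqref{gunnells} to these pairs and $x'$, and
consider the term indexed by $z$.  It satisfies (1), because
$x'\in R^{2n}$ and $\pair{\hat z}{x'}\in R^{\times}$.  It has
$Y_{k+1}=Y(z)$ and $X_{k+1}=X_{k}\oplus\OK x$.  Hence
$\fd_{k+1}=P_{z}(x)\OK$, which gives (2).  Finally, the lattice attached
in (3) to the vector replacing $z_{1}$ contains both $Y(z)$ and
$Y(z_{1})$.  Since $P_{z}(x)$ and $P_{z_{1}}(x)$ are coprime, modulo each
prime one of these two pairs perfectly with $X_{k+1}$.  This gives (3).
\end{proof}

\subsection{}
We can now prove the uniform version of Gunnells's theorem.

\begin{theorem}\label{th.symp}
For each $n$ there is a constant $C_{n}$ with the following property.
Let $K$ be any number field of class number one with infinitely many
units.  Then every modular symbol for $Sp_{2n}(K)$ is a sum of at most
$C_{n}$ terms $\pm[\gamma]$ with $\gamma\in Sp_{2n}(\OK)$.
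\end{theorem}

\begin{proof}
By Propositions \ref{position.symp} and \ref{reduce}, every symbol is a
sum of at most $55\cdot2^{n}n!\,b_{n}$ symbols with $\fd_{1}=\OK$.  Such
a symbol has the form $[y,x;\sigma]$ with $y,x\in L$ and $\pair{y}{x}=1$.
The orthogonal complement of $\OK y+\OK x$ in $L$ has a symplectic basis,
so we may apply induction to $\sigma$.  Thus we can take $C_{0}=1$ and
$C_{n}=55\cdot2^{n}n!\,b_{n}\,C_{n-1}$.
\end{proof}

\section{Rings with finitely many units}\label{finite.units}
In this section $K$ is $\Q$ or an imaginary quadratic field, and $G$ is
again of any type.  Thus $K_{\infty}=K\otimes\R$ is $\R$ or $\C$, and
$\OK$ is discrete in it.  Implied constants never depend on $g$ or $d$.

\subsection{}
Embed $G$ over $\Z$ as a closed subgroup of a special linear group, using
the standard embedding for $Sp_{2n}$.  Let $\den(g)$ be the least
positive integer $q$ such that $qg$ has entries in $\OK$.

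Let $L=\bigoplus_{i}(L_{i}\oplus L_{i}^{*})$, and fix a euclidean or
hermitian norm on $L\otimes_{\OK}K_{\infty}$.  For $x\in G(K_{\infty})$
put
\[
\lambda(x)=\min\bigl\{\|x^{-1}z\|\bigm| z\in L\setminus\{0\}\bigr\}.
\]
This is a positive continuous function on
$\Gamma\backslash G(K_{\infty})$.  For $t\in\R^{\ell}$, let
$a_{t}=\prod_{i}\alpha_{i}^{\vee}(e^{t_{i}})$.  For $c>0$, define
\[
\nu_{c}(g)=\#\{t\in\Z^{\ell}\mid\lambda(ga_{t})\geq c\}.
\]

Suppose $\den(g)\leq d$, where $d\geq2$.  There is a positive integer
$q\leq d^{O(1)}$ such that all $qgv_{i}$ and $qgf_{i}$ lie in $L$.  Their
images under $(ga_{t})^{-1}$ are $qe^{-t_{i}}v_{i}$ and
$qe^{t_{i}}f_{i}$.  So $\lambda(ga_{t})\geq c$ forces
$|t_{i}|\ll\log d$, and
\begin{equation}\label{box}
\nu_{c}(g)\ll(\log d)^{\ell}.
\end{equation}

We call a finite set $F\subset G(K)$ \emph{spanning} if the symbols $[h]$
with $h\in\Gamma F$ span $\St$.

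\begin{proposition}\label{upper}
Spanning sets exist.  If $F$ is spanning and $c$ is sufficiently small,
then $|g|_{F}\ll\nu_{c}(g)$ for all $g\in G(K)$.
\end{proposition}

\begin{proof}
Let $\Gamma'\subset\Gamma$ be torsion-free of finite index.  Let $X$ be
the symmetric space of $G(K_{\infty})$, with a basepoint $o$ whose Cartan
involution preserves $T$, and let $\bar X$ be its Borel--Serre
bordification.  We use the following facts from \cite{borel.serre, ash};
see also \cite[\S2.1]{gunnells}.  The group $\Gamma'$ acts freely and
properly on $\bar X$, and the quotient is a compact triangulable manifold
with corners.  The group $H_{i}(\bar X,\partial\bar X)$ vanishes for
$i<\ell$, and is equivariantly isomorphic to $\St$ for $i=\ell$.  The
closure $Z$ of the flat $\phi(t)=ga_{t}o$ is a ball with boundary in
$\partial\bar X$, and its fundamental class is $[g]$.

Lift a finite triangulation of $\Gamma'\backslash\bar X$ to $\bar X$.
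The relative chain complex $C_{*}(\bar X,\partial\bar X)$ consists of
finitely generated free $\Z\Gamma'$-modules, and is exact below degree
$\ell$.  Hence the $\ell$-cycles form a direct summand, and the map
taking a cycle to its class extends to an equivariant surjection
$C_{\ell}(\bar X,\partial\bar X)\to\St$.  Thus $\St$ is finitely
generated, and spanning sets exist.  Moreover, each simplex maps to a sum
of boundedly many symbols from $\Gamma F$.  So it suffices to represent
$[g]$ by a relative cycle with $O(\nu_{c}(g))$ simplices.

Let $Y\subset X$ be the complement of an invariant open collar of
$\partial\bar X$.  It is compact modulo $\Gamma'$.  Collapsing the collar
gives an equivariant self-map $\rho$ of $(\bar X,\partial\bar X)$,
homotopic to the identity, with
$\rho(\bar X\setminus Y)\subset\partial\bar X$.  By compactness there is
$\varepsilon>0$ such that $\rho$ maps each $\varepsilon$-ball centered in
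$Y$ into the open star of a vertex.  Fix a $\Z^{\ell}$-periodic
triangulation of $\R^{\ell}$ whose simplices have images of diameter less
than $\varepsilon/2$ under $\phi$.  This condition does not involve $g$.

Let $Q$ be the finite complex formed by the closed $\ell$-simplices that
meet $\phi^{-1}(Y)$.  There is $c_{0}>0$ such that $\phi(t)\in Y$ implies
$\lambda(ga_{t'})\geq c_{0}$ for an integer point $t'$ nearest to $t$.
So for $c\leq c_{0}$, the complex $Q$ has $O(\nu_{c}(g))$ simplices.

Let $z$ be the sum of the positively oriented $\ell$-simplices of $Q$.
Its boundary lies in the subcomplex $Q_{0}$ of simplices disjoint from
$\phi^{-1}(Y)$.  The chain $\phi_{*}z$ and the fundamental class of $Z$
agree in $H_{\ell}(Z,Z\setminus Y)$, since both give the orientation at
each point of the compact set $Z\cap Y$.  Therefore $(\rho\phi)_{*}z$
represents $[g]$.  By the choice of $\varepsilon$, the map $\rho\phi$ has
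a simplicial approximation on $Q$ itself, without subdivision.  This
approximation is homotopic to $\rho\phi$ as a map
$(Q,Q_{0})\to(\bar X,\partial\bar X)$, and it takes $z$ to the required
cycle.
\end{proof}

\subsection{}
For the reverse inequality we construct a linear form on $\St$ that is
large on $[g]$ and bounded on the symbols from $\Gamma F$.  View the flag
manifold $\mathscr F=G(K_{\infty})/B(K_{\infty})$ as a compact real
algebraic set.  Fix a real polynomial function $\psi$ on it with
$\psi(B)=1$ and $\psi(wB)=0$ for $w\neq1$, and extend $\psi$ linearly to
sums of chambers.  For $x\in G(K_{\infty})$ put
\[
\eta(x)=\prod_{i}\|xv_{i}\|\,\|xf_{i}\|.
\]

\begin{lemma}\label{decay}
There is $\theta>0$ such that $|\psi([x])|\ll\eta(x)^{-\theta}$ for all
$x\in G(K_{\infty})$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\mathscr F^{W}$ be the set of families $(C_{w})$ in
which $C_{w}$ and $C_{ws_{i}}$ are equal or $i$-adjacent, for all $w$ and
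$i$.  This set is compact and semialgebraic.  Writing $C_{1}=xB$ and
$C_{w_{0}}=yB^{-}$, define continuous semialgebraic functions on $\Omega$
by
\[
\varphi_{1}=\sum_{w}(-1)^{|w|}\psi(C_{w}),\qquad
\varphi_{2}=\prod_{i}
\frac{|\pair{yf_{i}}{xv_{i}}|}{\|yf_{i}\|\,\|xv_{i}\|}.
\]

Suppose $\varphi_{1}\neq0$.  Then $\sum(-1)^{|w|}C_{w}$ is a nonzero
cycle in the building of $G(K_{\infty})$.  By Lemma \ref{relations} (1),
some $C_{w}$ is opposite $C_{1}$.  The gallery distance from $C_{1}$ to
$C_{w}$ is at most $|w|$, so $w=w_{0}$.  Hence $\varphi_{2}\neq0$.

Thus $\varphi_{1}$ vanishes wherever $\varphi_{2}$ does.  The
\L ojasiewicz inequality \cite[Corollary 2.6.7]{bcr} gives
$|\varphi_{1}|\ll\varphi_{2}^{\theta}$ for some $\theta>0$.  Now take
$C_{w}=xwB$.
\end{proof}

\begin{proposition}\label{lower}
For every spanning $F$ and every $c>0$, we have $\nu_{c}(g)\ll|g|_{F}$
for all $g\in G(K)$.
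\end{proposition}

\begin{proof}
Let $I$ be the finite set of $t\in\Z^{\ell}$ with
$\lambda(ga_{t})\geq c$.  Define a linear form on $\St$ by
\[
\Psi(\sigma)=\sum_{t\in I}\psi(a_{t}^{-1}g^{-1}\sigma).
\]
Since $a_{t}$ fixes every $wB$, we have $\Psi([g])=\nu_{c}(g)$.  It
suffices to show that $|\Psi([h])|\ll1$ for $h\in\Gamma F$.

Put $x_{t}=a_{t}^{-1}g^{-1}h$.  There is a positive integer $q$,
depending only on $F$, such that all $qhv_{i}$ and $qhf_{i}$ lie in $L$.
So for $t\in I$, each of the $2\ell$ factors of $\eta(x_{t})$ is at least
$c/q$.  Consequently each factor is $O(\eta(x_{t}))$.

Let $j\geq1$, and suppose $t,t'\in I$ satisfy
$\eta(x_{t}),\eta(x_{t'})\leq2^{j}$.  By Lemma \ref{closed} (1), the
matrix entries of $x_{t}$ and $x_{t'}^{-1}$ have size at most $2^{O(j)}$.
The same is then true of $a_{t'-t}=x_{t}x_{t'}^{-1}$, and so
$|t-t'|\ll j$.  Thus only $O(j^{\ell})$ points $t\in I$ have
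$\eta(x_{t})\leq2^{j}$.  By Lemma \ref{decay},
\[
|\Psi([h])|\ll\sum_{t\in I}\eta(x_{t})^{-\theta}
\ll\sum_{j\geq1}j^{\ell}2^{-\theta j}\ll1.\qedhere
\]
\end{proof}

\subsection{}
The two propositions determine the length of each individual symbol up to
a constant factor.  It remains to find the worst case.

\begin{theorem}\label{th.log}
Let $K$ be $\Q$ or an imaginary quadratic field, and let $F$ be spanning.
Then there are $c_{1},c_{2}>0$ such that for all $d\geq2$,
\[
c_{1}(\log d)^{\ell}\leq\max_{\den(g)\leq d}|g|_{F}
\leq c_{2}(\log d)^{\ell}.
\]
\end{theorem}

\begin{proof}
The upper bound follows from Proposition \ref{upper} and \eqref{box}.
Since every symbol is nonzero, we need the lower bound only for large
$d$.

The space $\Gamma\backslash G(K_{\infty})$ has an invariant probability
measure \cite{borel.hc}.  Choose a compact
$\mathscr C\subset G(K_{\infty})$ whose image has measure at least $3/4$.
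This image meets each of its right translates in measure at least $1/2$.
By averaging, for every $m\geq1$ there is $x\in\mathscr C$ such that
$xa_{t}\in\Gamma\mathscr C$ for at least half of the points
$t\in\{1,\dots,m\}^{\ell}$.

The set $\mathscr C$ is covered by finitely many $W$-translates of
compact subsets of the big cell.  Use the root subgroups and the simple
coroots as coordinates on the big cell.  For a large integer $q$,
rounding the coordinates of $x$ to $q^{-1}\OK$ gives $g\in G(K)$ with
$\|x^{-1}g-1\|\ll1/q$ and $\den(g)\leq q^{O(1)}$.

Take $q=\lceil e^{Am}\rceil$, with $A$ a sufficiently large constant.
Then $a_{t}^{-1}x^{-1}ga_{t}$ lies in a fixed compact set for all
$t\in\{1,\dots,m\}^{\ell}$.  So there is $c>0$, independent of $m$, such
that $\lambda(ga_{t})\geq c$ for each of these $t$ with
$xa_{t}\in\Gamma\mathscr C$.  Hence $\nu_{c}(g)\geq m^{\ell}/2$, while
$\log\den(g)\ll m$.  Choose $m$ to be the integer part of a small
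constant multiple of $\log d$, and apply Proposition \ref{lower}.
\end{proof}

Over a principal ideal domain, the \emph{depth} of a symplectic symbol
\cite[Definition 4.2]{gunnells} is
$\max_{i}|\Nm_{K/\Q}\pair{y_{i}}{x_{i}}|$, computed from a frame of
primitive vectors.

\begin{corollary}\label{cor.symp}
Let $\OK$ be $\Z$ or a euclidean imaginary quadratic ring of integers,
and let $d\geq2$.  Every modular symbol for $Sp_{2n}(K)$ of depth at most
$d$ is a sum of $O((\log d)^{n})$ unimodular symbols, and some such
symbol requires $\gg(\log d)^{n}$ of them.
\end{corollary}

\begin{proof}
The set $F=\{1\}$ is spanning by \cite[Theorem 4.11]{gunnells}.  Dividing
each $x_{i}$ by $\pair{y_{i}}{x_{i}}$ shows that a symbol of depth at
most $d$ equals $[g]$ with $\den(g)\leq d^{n}$.  Conversely, $[g]$ has
depth at most $\den(g)^{4}$.  Now apply Theorem \ref{th.log}.
\end{proof}

\end{document}
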